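\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PoA}{\operatorname{PoA}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{When anarchy is free in network creation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the network creation game of Fabrikant et al., each of $n$ agents buys
edges at price $\alpha$ and also pays the sum of its distances to the other
agents. Graham, Hamilton, Levavi and Loh proved that the price of anarchy
tends to $1$ for every constant non-integral $\alpha>2$, but not for
integral $\alpha\ge2$. They asked for a rate of convergence that is uniform
over non-integral $\alpha$.

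We determine the rate up to a constant factor. Let $\eps$ be the fractional
part of $\alpha$. For $3\le\alpha\le n^{1-\eta}$, with $\eta>0$ fixed, the
price of anarchy exceeds $1$ by
$\Theta\bigl(\min\{1,\ \alpha\sqrt{\log n/n}+\sqrt{\alpha^3/(\eps n)}\}\bigr)$.
In this range anarchy is therefore asymptotically free if and only if
$\alpha^3=o(\eps n)$, and there is no uniform rate on any interval $(k,k+1)$
with $k\ge3$. On the interval $(2,3)$ a uniform rate does exist. For every
integer $\alpha\ge2$, we show that the price of anarchy converges to exactly
$\frac32-\frac{3}{4\alpha}$.
\end{abstract}

\section{Introduction}

Many large networks have no designer. Their links are paid for by
participants who want short routes for themselves, and who are glad to use
links that others have paid for. It is natural to ask how much such a
network loses against a centrally planned one, and in particular when the
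loss is negligible.

We study this question in the model of Fabrikant, Luthra, Maneva,
Papadimitriou and Shenker \cite{FLMPS}. The agents form a set $V$ of $n$
vertices. Each agent $w$ selects a set $S_w\subseteq V\setminus\{w\}$ and
buys an edge to each of its members. All edges can be traversed in both
directions by everyone, and $w$ pays
\[
  \cost(w)=\alpha|S_w|+\sum_{y\in V}\dist(w,y)\,.
\]
The \emph{social cost} is the sum of these payments. The strategies form a
(pure) \emph{Nash equilibrium} if no agent can pay strictly less by changing
only its own set. The \emph{price of anarchy} $\PoA(n,\alpha)$ is the
largest social cost of an equilibrium, divided by the smallest social cost
of any choice of strategies.

\subsection{Previous work}

An equilibrium is connected, and no edge in it is bought twice. We view it
as a graph in which each edge points away from its buyer. The range
$\alpha<2$ was settled in \cite{FLMPS}, where it is also shown that the star
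is socially optimal for $\alpha\ge2$. Most later research has aimed at
constant upper bounds, which are conjectured to hold for all $\alpha$. Table
\ref{tab:prev} lists what is known. (For the variant in which agents pay
their maximum distance, Schlegel \cite{Sch} recently showed that the price
of anarchy is unbounded.)

\begin{table}[htbp]
\centering
\begin{tabular}{l|l|l}
Regime & Upper bound & Source\\ \hline
All $\alpha$ & $2^{O(\sqrt{\log n})}$ & Demaine et al.\ \cite{DHMZ}\\
$\alpha\le n^{1-\eta}$ & $O(1)$ & Demaine et al.\ \cite{DHMZ}\\
$\alpha>(1+\eta)n$ & $O(1)$ & \`Alvarez and Messegu\'e \cite{AM}\\
Constant non-integral $\alpha>2$ & $1+o(1)$ & Graham et al.\ \cite{GHLL}
\end{tabular}
\caption{\small Earlier bounds on the price of anarchy, for fixed $\eta>0$.}
\label{tab:prev}
\end{table}

The last row is our starting point. Throughout the paper, logarithms are
natural and
\[
  k=\lfloor\alpha\rfloor\,,\qquad \eps=\alpha-k\,.
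\]
Graham, Hamilton, Levavi and Loh \cite{GHLL} proved that for non-integral
$\alpha>2$ and $n>\alpha^3$,
\begin{equation}\label{eq:ghll}
  \PoA(n,\alpha)\le1+\frac{150\alpha^6}{\eps^2}\sqrt{\frac{\log n}{n}}\,.
\end{equation}
For integral $\alpha\ge2$, they analyzed a clique with pendant leaves, due
to Albers et al.\ \cite{AEEMR}, which gives
$\PoA(n,\alpha)\ge\frac32-\frac3{4\alpha}-o(1)$.\footnote{The arXiv version
of \cite{GHLL} states this bound with an additional term $1/\alpha^2$. That
term comes from a slip in expanding $(1-1/\alpha)(3-1/\alpha)$, and Theorem
\ref{thm:main}(c) shows that it must be removed.} They closed by asking for
a rate of convergence that is uniform over non-integral $\alpha$. We know of
no later improvement of either bound.

\subsection{Our contribution}

We prove matching upper and lower bounds in both cases. Define
\[
  \Delta=\alpha\sqrt{\frac{\log n}{n}}+\sqrt{\frac{\alpha^3}{\eps n}}\,,
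\]
with $\Delta=\infty$ when $\eps=0$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ and $n_0$ such that the following hold
for all $n\ge n_0$.
\begin{enumerate}[(a)]
\item If $3\le\alpha\le n/20$, then
\[
  c\min\{1,\Delta\}\ \le\ \PoA(n,\alpha)-1\ \le\ 3\Delta\,.
\]
\item If $2<\alpha<3$, then
\[
  c(\alpha-2)\sqrt{\frac{\log n}{n}}\ \le\ \PoA(n,\alpha)-1\ \le\
  C\sqrt{\frac{\log n}{n}}\,.
\]
\item If $\alpha\ge2$ is an integer and $n\ge C\alpha^3$, then
\[
  \Bigl|\PoA(n,\alpha)-\Bigl(\frac32-\frac{3}{4\alpha}\Bigr)\Bigr|
  \le\frac{C\alpha^2}{n}\,.
\]
\end{enumerate}
\end{theorem}

Together with the second row of Table \ref{tab:prev}, part (a) gives
$\PoA(n,\alpha)-1=\Theta(\min\{1,\Delta\})$ for $3\le\alpha\le n^{1-\eta}$.
It also has the following immediate consequence.

\begin{corollary}
Let $\alpha=\alpha(n)$ satisfy $3\le\alpha\le n/20$. Then
$\PoA(n,\alpha)\to1$ if and only if $\alpha^3=o(\eps n)$.
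\end{corollary}

For $\eps$ bounded away from $0$, the threshold is thus $n^{1/3}$, whereas
\eqref{eq:ghll} reaches only about $n^{1/12}$. For every constant
non-integral $\alpha>2$, the rate $\sqrt{\log n/n}$ is exactly right,
including the logarithm. The question about uniformity has two answers. A
uniform rate exists on $(2,3)$, but for each $k\ge3$ the price of anarchy at
$\alpha=k+1/n$ stays bounded away from $1$.

Our upper bounds refine three deviations used in \cite{GHLL}: buying one
edge, copying the neighborhood of another vertex, and buying a dominating
set. The main new step is to compare the sets of distant vertices seen from
different places. The two principal lower bounds build on the affine plane
equilibrium of Albers et al.\ \cite{AEEMR}, in which parallel lines form
cliques. All implied constants below are absolute.

\section{Upper bounds for non-integral $\boldsymbol{\alpha}$}\label{sec:upper}

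We write $N(u)$ and $N[u]$ for open and closed neighborhoods, with the same
notation for sets, and $t^+=\max\{t,0\}$. Let $I_w$ be the set of vertices
that buy an edge to $w$. Put
\[
  \xi(w,y)=(\dist(w,y)-2)^+\,,\qquad X(w)=\sum_y\xi(w,y)\,.
\]
Whenever $S_w$ is disjoint from $I_w$, we have
\begin{equation}\label{eq:cost}
  \cost(w)=(\alpha-1)|S_w|+X(w)+2(n-1)-|I_w|\,.
\end{equation}
An equilibrium with $e$ edges therefore has social cost $2n(n-1)+E$, where
\[
  E=(\alpha-2)e+\sum_wX(w)\,.
\]
The star has $E=(\alpha-2)(n-1)$. Hence, for $2\le\alpha\le n$, every
equilibrium satisfies
\begin{equation}\label{eq:ratio}
  \frac{(\alpha-2)(e-n)}{3n^2}\ \le\
  \frac{\text{social cost}}{\text{optimal social cost}}-1\ \le\ \frac{E}{n^2}\,.
\end{equation}

Fix an equilibrium $G$ with $\alpha\ge2$. We allow $\alpha$ to be an integer
up to and including Lemma \ref{lem:dev}. Our first lemma is a weighted form
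of the bound on ``children'' in \cite{GHLL}. Define
\[
  h_z(u,y)=\bigl(\dist(z,y)-\max\{2,\,1+\dist(u,y)\}\bigr)^+.
\]

\begin{lemma}\label{lem:add}
For all vertices $z,u,w$:
\begin{enumerate}[(a)]
\item $\sum_yh_z(u,y)\le k-1$;
\item $\sum_{y\in N[u]}\xi(z,y)\le k-1$;
\item $\sum_y(\xi(z,y)-\xi(w,y))^+\le(k-1)\deg(w)$, and so
$X(z)\le X(w)+(k-1)\deg(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in N[z]$, the sum in (a) is zero. Otherwise, buying an edge to $u$
lowers the distance sum of $z$ by $1+\sum_yh_z(u,y)$. This is an integer and
is at most $\alpha$, which proves (a). Part (b) follows because
$h_z(u,y)=\xi(z,y)$ for $y\in N[u]$.

For (c), given $y$, let $u$ be the neighbor of $w$ on a shortest path from
$w$ to $y$, or any neighbor of $w$ if $y=w$. Then
$(\xi(z,y)-\xi(w,y))^+=h_z(u,y)$. Now apply (a) to each neighbor of $w$.
\end{proof}

From now on, $v$ is a vertex of minimum degree $\delta$. Let $F$ be the set
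of vertices at distance at least $3$ from $v$, and let $R=V\setminus F$.

\begin{lemma}\label{lem:far}
The following hold.
\begin{enumerate}[(a)]
\item $\delta X(v)\le(k-1)n$ and $\sum_{y\in F}\deg(y)\le(k-1)n$.
\item $|R|\ge n/k$.
\item $\sum_{w\in R}\xi(y,w)\le(k-1)\delta$ for every vertex $y$.
\item $|R|\,X(v)\le(k-1)\bigl(\delta n+\sum_{w\in R}\deg(w)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing Lemma \ref{lem:add}(b) over $u$ gives
$\sum_y\deg(y)\xi(v,y)\le(k-1)n$, which implies (a). For each $y\in F$, a
shortest path from $v$ to $y$ contains a vertex $u$ at distance $2$ from
$v$, and $h_v(u,y)=1$. Hence $|F|\le(k-1)|R|$, which is (b). Part (c) is
Lemma \ref{lem:add}(c) for the pair $(y,v)$, since $\xi(v,\cdot)$ vanishes
on $R$. Summing (c) over $y$ gives $\sum_{w\in R}X(w)\le(k-1)\delta n$. Part
(d) follows by summing $X(v)\le X(w)+(k-1)\deg(w)$ over $w\in R$.
\end{proof}

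Fix a breadth-first search tree rooted at $v$. Let $T_w\subseteq S_w$ be the
set of vertices to which $w$ buys an edge outside this tree. We say that $w$
\emph{imitates} $v$ if it drops its edges to some subset of $T_w$, and then
joins itself to every vertex of $N(v)\setminus\{w\}$. This requires at most
$\delta$ new edges. The tree survives, so afterwards
\begin{equation}\label{eq:imitate}
  \text{the distance from $w$ to any vertex $y$ is at most }
  \max\{2,\dist(v,y)\}\,.
\end{equation}

\begin{lemma}\label{lem:dev}
The following hold.
\begin{enumerate}[(a)]
\item $\eps|T_w|\le\alpha\delta$ for every vertex $w$.
\item $E\le\alpha n(\delta+1)+nX(v)$.
\item $E\le\alpha n^2(1+\log\delta)/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ imitate $v$, dropping all of $T_w$. For each $y\ne w$, fix a
shortest path from $w$ to $y$ in $G$, and let $u$ be the neighbor of $w$ on
it. If $u\notin T_w$, the distance to $y$ does not grow. If $u\in T_w$, then
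by \eqref{eq:imitate} it grows by at most $h_v(u,y)$, plus $1$ if $y=u$. By
Lemma \ref{lem:add}(a), the total growth is at most $k|T_w|$. So
$\alpha|T_w|\le\alpha\delta+k|T_w|$, which is (a).

The same deviation shows that
$\cost(w)\le\alpha(|S_w\setminus T_w|+\delta)+2(n-1)+X(v)$. Since
$\sum_w|S_w\setminus T_w|=n-1$, summing over $w$ gives (b).

Every graph with $m$ vertices and minimum degree at least $\delta-1$ has a
dominating set of size at most $m(1+\log\delta)/\delta$; see
\cite[Chapter 1]{AS}. Agent $w$ could buy such a set in $G-w$, so
$\cost(w)\le\alpha n(1+\log\delta)/\delta+2(n-1)$. This gives (c).
\end{proof}

\begin{lemma}\label{lem:X}
If $\eps>0$, then $X(v)^2\le5\alpha^3n/\eps$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dev}(a), at most $|R|(1+\alpha\delta/\eps)$ edges lie
inside $R$. By Lemma \ref{lem:add}(b), at most $(k-1)|R|$ edges join $R$ to
$F$. Substituting these bounds and $n\le k|R|$ into Lemma \ref{lem:far}(d),
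we obtain
\[
  X(v)\le(k-1)\Bigl(k\delta+k+1+\frac{2\alpha\delta}{\eps}\Bigr)
  \le\frac{5\alpha^2\delta}{\eps}\,.
\]
Multiply this by the bound $X(v)\le\alpha n/\delta$ from Lemma
\ref{lem:far}(a).
\end{proof}

When $k=2$, an additional deviation removes the dependence on $\eps$. Write
$\sigma=\sqrt{n\log n}$.

\begin{lemma}\label{lem:two}
If $2<\alpha<3$ and $\delta\le\sigma$, then $X(v)=O(\sigma)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:add}(b), $G$ has diameter at most $3$, and every closed
neighborhood contains at most one vertex of $F$. In particular $F$ is
independent, and its members have disjoint neighborhoods. Fix a vertex $w$.
Let $P$ be the set of $x\in F\setminus N[w]$ that have a neighbor in $S_w$,
and choose such a neighbor $u(x)$ for each. The vertices $u(x)$ are distinct
and lie in $R$.

\medskip
\emph{Step 1: $|T_w|\le|P|+2\delta+1$.} Let $T=T_w\setminus(F\cup u(P))$,
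and let $w$ imitate $v$, dropping $T$. By \eqref{eq:imitate}, every vertex
of $R$ ends within distance $2$ of $w$, and every vertex of $F$ ends within
distance $3$. A vertex $x\in F$ that was at distance $2$ through $T$ lies in
$P$, and is still reached through $u(x)$. So only the members of $T$ move
away from $w$, each by at most $1$. Thus $(\alpha-1)|T|\le\alpha\delta$, and
$|T|\le2\delta$. Since $|T_w\cap F|\le1$, the claim follows.

\medskip
\emph{Step 2: $|P|\le10\sigma$.} Suppose not. Let $P_0$ consist of the
$\lceil|P|/2\rceil$ members of $P$ of smallest degree. The degrees in $P$
sum to at most $n$, so each member of $P_0$ has degree at most $2n/|P|$.
Call $y\in R$ \emph{bad} if it is at distance $3$ from more than half of
$P_0$, and \emph{good} otherwise. By Lemma \ref{lem:far}(c), at most
$2\delta$ vertices are bad. Fix a shortest path from $w$ to each bad vertex,
and let $K$ be the set of neighbors of $w$ on these paths. Put
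\[
  P'=\{x\in P_0:u(x)\notin K\}\,,\qquad
  D=\{x\in P\setminus P_0:u(x)\notin K\}\,.
\]
Since $|K|\le2\delta<|P|/5$, the set $D$ is nonempty, and every good vertex
is within distance $2$ of at least $|P|/20$ members of $P'$.

For each $x\in P'$, independently choose a uniformly random neighbor
$u'(x)$. A given good vertex lies in none of the sets $N[u'(x)]$ with
probability at most
\[
  \Bigl(1-\frac{|P|}{2n}\Bigr)^{|P|/20}\le e^{-|P|^2/(40n)}<\frac1n\,.
\]
So we may fix a choice for which these sets contain all good vertices. Let
$w$ drop its edges to $u(x)$ for $x\in P'\cup D$, and then join itself to
$u'(x)$ for $x\in P'$. This lowers $|S_w|$ by at least $|D|$.

Good vertices are now within distance $2$ of $w$, and bad vertices have not
moved away. So $\xi(w,y)$ has not grown for any $y\in R$. It follows that
every $x\in F$ is still within distance $3$: if it was at distance $3$, use
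its predecessor on a shortest path, which lies in $R$, and if $x\in D$, use
$u(x)$. All other vertices of $F$ remain within distance $2$. Therefore
$X(w)$ grows by at most $|D|$. By \eqref{eq:cost}, $w$ saves at least
$(\alpha-2)|D|>0$, a contradiction.

\medskip
The two steps give $e\le n+\sum_w|T_w|=O(n\sigma)$. Parts (b) and (d) of
Lemma \ref{lem:far} now yield $X(v)\le2\delta+4e/n=O(\sigma)$.
\end{proof}

We can now finish the upper bounds. If $\delta>\sigma$, then Lemma
\ref{lem:dev}(c) gives $E\le2\alpha n\sigma$. If $\delta\le\sigma$, then
Lemma \ref{lem:dev}(b) gives $E\le2\alpha n\sigma+nX(v)$. Combining this
with \eqref{eq:ratio} and Lemmas \ref{lem:X} and \ref{lem:two} proves the
upper bounds in Theorem \ref{thm:main}(a) and (b).

\section{Lower bounds}\label{sec:lower}

By \eqref{eq:ratio}, it suffices to construct equilibria with many edges.
Choosing a best response is a domination problem, as was noted in
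\cite{FLMPS}, and we will mostly certify optimality by weak linear
programming duality.

Consider an oriented graph of diameter at most $3$. For a vertex $w$, let
$U_w=V\setminus(\{w\}\cup N[I_w])$. These are the vertices that $w$ does not
reach in two steps through edges bought by others. A strategy $S$ for $w$
may be assumed to avoid $I_w$, and we define
\[
  \varphi_w(S)=(\alpha-1)|S|+|U_w\setminus N[S]|\,.
\]
By \eqref{eq:cost}, the cost of playing $S$ is at least
$\varphi_w(S)+2(n-1)-|I_w|$, with equality for $S=S_w$. So $w$ is in
equilibrium whenever $S_w$ minimizes $\varphi_w$.

\begin{lemma}\label{lem:dual}
Let $\lambda\colon V\to[0,1]$ be a weighting that vanishes outside $U_w$.
Then for every $S$,
\[
  \varphi_w(S)\ge\lambda(V)+\sum_{u\in S}\bigl(\alpha-1-\lambda(N[u])\bigr)\,.
\]
In particular, $w$ is in equilibrium if $\lambda(V)=\varphi_w(S_w)$ and
$\lambda(N[u])\le\alpha-1$ for all $u\ne w$.
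\end{lemma}

\begin{proof}
We have $|U_w\setminus N[S]|\ge\lambda(V\setminus N[S])\ge
\lambda(V)-\sum_{u\in S}\lambda(N[u])$.
\end{proof}

Each of the three constructions below contains an independent set $M$ of at
least $n/2$ \emph{buyers}, who pay for all of their own edges. Every clique
has odd order and is oriented as a regular tournament.

\subsection{The term $\alpha\sqrt{\log n/n}$}

\begin{lemma}\label{lem:log}
If $n$ is large and $2<\alpha\le\log n$, then there is an equilibrium with
$\Omega(n\sqrt{n\log n})$ edges.
\end{lemma}

\begin{proof}
Choose a prime $q$ with
$\frac1{200}\sqrt{n/\log n}\le q\le\frac1{100}\sqrt{n/\log n}$, and an odd
integer $L$ with $|L-3q/2|\le1$. Let $s=\lfloor L\log n/10\rfloor$ and
$t=q+1+s$. Take $t$ disjoint cliques. There are $q+1$ \emph{small} cliques,
whose vertices are the lines in each of the parallel classes of the affine
plane of order $q$, and there are $s$ \emph{large} cliques of order $L$. The
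remaining vertices, more than $n/2$ of them, are buyers.

Each buyer picks a uniformly random point of the plane, and buys the $q+1$
lines through it. It also buys a uniformly random vertex of each large
clique. All these choices are independent. There are at least
$ns/2=\Omega(n\sqrt{n\log n})$ edges.

For a set $A\subseteq M$, call a clique $K$ \emph{weak} if
$|K\setminus N(A)|<\alpha$. We claim that with probability $1-o(1)$:
\begin{enumerate}[(i)]
\item every vertex of a clique $K$ has at least $0.9|M|/|K|$ neighbors in
$M$, and any two vertices of distinct cliques $K,K'$ have between $0.9$ and
$1.1$ times $|M|/(|K||K'|)$ common neighbors in $M$;
\item for every $A\subseteq M$ with $1\le|A|\le t$, fewer than $|A|/10$
large cliques are weak.
\end{enumerate}
The quantities in (i) are binomial with mean at least $2000\log n$, so (i)
follows from the Chernoff bound. For (ii), fix $A$ and a large clique $K$.
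The expectation of $|K\setminus N(A)|$ is at least $L(1-1/L)^t\ge n^{1/3}$.
This variable counts empty bins when balls are thrown independently, so it
obeys the Chernoff bound \cite{DR}: it is below half of its mean $\mu$ with
probability at most $e^{-\mu/8}$. Thus the large cliques are weak
independently, each with probability at most $\exp(-n^{1/3}/8)$. A union
bound over $A$ and over sets of $j=\lceil|A|/10\rceil$ cliques shows that
(ii) fails with probability at most
$\sum_{j\ge1}10\bigl(n^{11}\exp(-n^{1/3}/8)\bigr)^j=o(1)$.

Fix an outcome satisfying (i) and (ii). Any two buyers share a line, every
buyer has a neighbor in every clique, and (i) handles pairs in different
cliques. So the diameter is $2$.

\medskip
\emph{Case 1: $w$ lies in a clique $K$.} For each $u\in S_w$, spread weight
$\alpha-1$ evenly over the buyers adjacent to $u$. These sets of buyers are
disjoint and lie in $U_w$. Each weight is at most $1$, and the total is
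$\varphi_w(S_w)$. The closed neighborhood of a buyer, or of a vertex of $K$,
has weight at most $\alpha-1$. For a vertex of another clique $K'$, property
(i) bounds the weight by
\[
  \frac{|K|-1}{2}\cdot\frac{1.1}{0.9\,|K'|}\,(\alpha-1)
  \le\frac34\cdot\frac{11}{9}\,(\alpha-1)<\alpha-1\,.
\]
So Lemma \ref{lem:dual} applies.

\medskip
\emph{Case 2: $w$ is a buyer.} Here $\varphi_w(S_w)=(\alpha-1)t$. Given a
strategy $S$, let $A=S\cap M$ and $m=|A|$, where we may assume $m<t$. Each
clique $K$ either meets $S$ or has $|K\setminus N(A)|$ vertices outside
$N[S]$. It is therefore enough to prove that
\begin{equation}\label{eq:cliques}
  \sum_K\min\{\alpha-1,\,|K\setminus N(A)|\}\ge(\alpha-1)(t-m)\,.
\end{equation}
This certainly holds if at most $m$ cliques are weak. If $m>L-\alpha$, then
by (ii) at most $q+1+m/10\le m$ cliques are weak. If $m\le L-\alpha$, then
no large clique is weak, which settles all $m\ge q+1$.

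For $m\le q$, we must show that the small cliques contribute at least
$(\alpha-1)(q+1-m)$ to \eqref{eq:cliques}. If $m<q$, they contribute at
least $(q+1)\min\{\alpha-1,q-m\}$, which suffices because $q\ge2\alpha$. If
$m=q$, fix one member of $A$. Each of the other $q-1$ members shares a line
with it, so at least $q-1$ lines in total lie outside $N(A)$. The
contribution is then at least $\alpha-1$, as required.
\end{proof}

\subsection{The term $\sqrt{\alpha^3/(\eps n)}$}

The proof of Lemma \ref{lem:X} suggests what an extremal graph should look
like. It should contain many mutually distant vertices, and a typical
purchase should reach exactly $k-1$ of them. The remaining price $\eps$ must
be justified by further vertices that are expensive to reach in any other
way.

\begin{lemma}\label{lem:eps}
There is a constant $c_0>0$ such that for $3\le\alpha\le c_0\sqrt n$, there
is an equilibrium with $\Omega\bigl(n\min\{n/k,\sqrt{kn/\eps}\}\bigr)$
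edges. (When $\eps=0$, the minimum is $n/k$.)
\end{lemma}

Choose a prime $p$ with $2k+2\le p\le4k+4$, and let
$a=\lfloor(k-1)/2\rfloor$. Since $k\ge3$, we have $a\ge k/4$.

\medskip\noindent
\textbf{Gadgets.} A gadget has $p^2$ \emph{cells} $(i,j)\in\mathbb F_p^2$,
where $i$ is the row and $j$ is the column. Each row is a clique. For every
line $j=\ell i+b$ of slope $\ell\ne0$, the gadget has two further vertices,
which we also call \emph{lines}. Each of these buys the $p$ cells on its
line, which are one from every row and one from every column. The lines fall
into $2(p-1)$ \emph{classes}, two for each slope, and each class partitions
the cells. The cells in column $0$ are called \emph{default} cells.

Take $g\ge5$ gadgets. Three of them are \emph{special}, and the rest are
\emph{ordinary}. In an ordinary gadget, the cells in columns $1,\dots,k-1$
are called \emph{remote}. Assign to each gadget two \emph{partners}, which
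are distinct special gadgets other than itself. Every line of slope $\ell$
also buys the default cell $(\ell,0)$ in both partners of its gadget.

\medskip\noindent
\textbf{Options.} Split the rows into $\lceil p/a\rceil$ groups of size at
most $a$. An \emph{option} in a gadget is either a class, or a set of $p$
cells that uses one column $j$ in the rows of one group and column $0$ in
all other rows. Taking $j=0$ gives the \emph{default option}. There are
$O(k)$ options, and we label them in the same way in all gadgets. Every
vertex of a gadget belongs to some option. Every option has $p$ vertices,
contains at most $a$ non-default cells, and dominates all cells of its
gadget.

\medskip\noindent
\textbf{Buyers.} Partition the gadgets into \emph{blocks}. Each special
gadget is a block by itself. The ordinary gadgets form at least two and at
most $O(1+\eps g/k)$ blocks, each of size at most $k/\eps$. Consider all
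quadruples $(\Gamma,o,J,o')$, where $\Gamma$ is a gadget, $J$ is a block,
$o$ is any option, and $o'$ is an option that contains no remote cell in the
gadgets of $J$. For each quadruple create a buyer, who buys $o$ in $\Gamma$,
buys $o'$ in every gadget of $J\setminus\{\Gamma\}$, and buys the default
option in all other gadgets.

So far there are $O(k^2g+\eps kg^2)$ vertices. We take
\[
  g=\bigl\lfloor c_1\min\{n/k^2,\sqrt{n/(\eps k)}\}\bigr\rfloor\,,
\]
with the constant $c_1$ small enough that this number is at most $n/2$. If
$c_0$ is small, then $g\ge5$. Finally, we duplicate buyers until there are
exactly $n$ vertices. The graph has at least $ngp/2$ edges, as Lemma
\ref{lem:eps} requires. It remains to show that it is an equilibrium.

\begin{lemma}\label{lem:distances}
This graph has diameter at most $3$. Two vertices at distance $3$ are either
remote cells in different gadgets, or cells in the same non-default column
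of one gadget.
\end{lemma}

\begin{proof}
A buyer departs from the default option in at most two blocks. There are at
least five blocks, so any two buyers have a common neighbor. A gadget and
its two partners lie in three different blocks, and each line of the gadget
is adjacent to a default cell in all three. So each buyer is within distance
$2$ of every line, and also of every cell. Every other vertex is adjacent to
a buyer, so the diameter is at most $3$.

Suppose $y$ and $y'$ lie in different gadgets, and $y'$ is not remote. Then
some buyer $(\Gamma,o,J,o')$ buys $y$ as part of $o$ and $y'$ as part of
$o'$.

Now consider a single gadget. A line reaches every cell through that cell's
row. Two lines of different slopes share a cell, and two lines of equal
slope share a neighbor in a partner. Two cells in different columns share a
row or a line. Two default cells share a buyer.
\end{proof}

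\begin{proof}[Proof of Lemma \ref{lem:eps}]
We check the three kinds of vertices in turn.

\medskip
\emph{Case 1: $w$ is a buyer.} Here $\varphi_w(S_w)=(\alpha-1)gp$. Give
weight $1$ to each remote cell, weight $\eps/(p-k)$ to each other
non-default cell of an ordinary gadget, and weight $(\alpha-1)/(p-1)$ to
each non-default cell of a special gadget. Every row has weight $\alpha-1$,
so the total is $\varphi_w(S_w)$. Within a gadget the weight depends only on
the column. Hence the closed neighborhood of every cell and of every line
has weight exactly $\alpha-1$.

For a buyer $(\Gamma,o,J,o')$, the option $o$ has weight at most $a$. The
copies of $o'$ have total weight at most $a$ if $J$ is special, and at most
$|J|\,a\eps/(p-k)\le a$ otherwise. Since $2a\le\alpha-1$, Lemma
\ref{lem:dual} applies.

\medskip
\emph{Case 2: $w$ is a cell of a gadget $\Gamma$.} Let $Z$ be the set of
vertices at distance $3$ from $w$. By Lemma \ref{lem:distances}, $Z$
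consists of non-default cells in the column of $w$, and of remote cells
outside $\Gamma$. We have $\varphi_w(S_w)=(\alpha-1)(p-1)/2+|Z|$.

Give weight $1$ to each vertex of $Z$, and weight $(\alpha-1)/(2p-2)$ to
each line of $\Gamma$ through a cell of $S_w$. These lines lie in $U_w$.
Indeed, each meets the row of $w$ only once, no two lines are adjacent, and
a buyer adjacent to $w$ buys no line of $\Gamma$. Each cell lies on $2p-2$
lines of $\Gamma$, so the total weight is $\varphi_w(S_w)$. Each class of
$\Gamma$ has weight $(\alpha-1)/4$. We bound $\lambda(N[u])$ as follows.
\begin{itemize}
\item If $u$ is in the row of $w$, then $N[u]$ misses $Z$, and its weight is
at most $\alpha-1$.
\item If $u$ is another cell of $\Gamma$, then it shares at most two lines
of $\Gamma$ with each cell of $S_w$, and its row contains at most one vertex
of $Z$. The weight is at most $(\alpha-1)/2+1$.
\item If $u$ is a line of $\Gamma$, then only $u$ itself and one of its
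cells can carry weight. The weight is at most $2$.
\item If $u$ is in another ordinary gadget, then only the $k-1$ remote cells
in $N[u]$ can carry weight.
\item If $u$ is in another special gadget, then only the lines of $\Gamma$
of one slope can contribute. The weight is at most $(\alpha-1)/2$.
\item If $u$ is a buyer, then it is adjacent to at most $a$ remote cells,
and to one option of $\Gamma$. The weight is at most
$a+\max\{a,(\alpha-1)/4\}$.
\end{itemize}
Since $\alpha\ge3$, each of these bounds is at most $\alpha-1$, and Lemma
\ref{lem:dual} applies.

\medskip
\emph{Case 3: $w$ is a line of a gadget $\Gamma$.} Here
$\varphi_w(S_w)=(\alpha-1)(p+2)$, so we need only consider strategies $S$
with $|S|\le p+1$. The set $I_w$ consists of the buyers who buy the class of
$w$, so all cells of $\Gamma$ lie in $U_w$. Give weight $(\alpha-1)/(p-1)$
to each non-default cell of $\Gamma$, for a total of $(\alpha-1)p$. A closed
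neighborhood has weight $\alpha-1$ for a vertex of $\Gamma$, at most $a/2$
for a buyer, and $0$ for a vertex of another gadget. If $S$ contains two
vertices of other gadgets, then Lemma \ref{lem:dual} gives
$\varphi_w(S)\ge(\alpha-1)(p+2)$.

Otherwise $S$ contains at most one such vertex $y$. Let $J$ be the block of
its gadget, or any block if there is no $y$. Since $2p-3>p+1$, some class
$o$ of $\Gamma$ avoids both $w$ and $S$. Consider the buyers
$(\Gamma,o,J,o')$, where $o'$ ranges over the classes that do not contain
$y$. There are at least $2p-3\ge2k$ of them. They lie in $U_w$, and none is
adjacent to a member of $S$. Give $2k$ of them weight $(\alpha-1)/k$ each,
raising the total to $(\alpha-1)(p+2)$. For $u\in S$, the weight of $N[u]$
changes only if $u$ is one of these buyers, and then it is at most
$a/2+1\le\alpha-1$. So Lemma \ref{lem:dual} again gives
$\varphi_w(S)\ge(\alpha-1)(p+2)$.
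\end{proof}

\subsection{Large $\boldsymbol{\alpha}$}

For the remaining range, we duplicate vertices in the Erd\H{o}s--R\'enyi
polarity graph.

\begin{lemma}\label{lem:large}
If $n$ is large and $3\le\alpha\le n/20$, then there is an equilibrium with
$e-n=\Omega(n\min\{\sqrt n,n/\alpha\})$.
\end{lemma}

\begin{proof}
Let $q\ge3$ be the largest prime not exceeding
$\min\{\sqrt n/3,\,n/(6\alpha)\}$. For a point $x$ of the projective plane
over $\mathbb F_q$, let $x^\perp$ be the line of points orthogonal to $x$.
The points themselves are vertices, called \emph{hubs}, and distinct
orthogonal hubs are adjacent. Orient these edges as evenly as possible, so
that each hub buys at most $(q+1)/2\le q-1$ of them.

The other vertices are buyers. Each has a point $x$ as its \emph{type}, and
buys all $q+1$ hubs in $x^\perp$. Distributing the types evenly, we obtain
at least $r$ buyers of each type, where $r$ is an integer with
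$r\ge n/(4q^2)$. Thus $r(q-1)\ge\alpha$. Any two lines meet, so the diameter
is $2$. Also $e-n\ge n(q-1)/2$.

Let $w$ be a buyer, and let $S$ contain $j\le q$ hubs. Any $j$ lines cover
at most $jq+1$ points, so at least $q(q+1-j)$ types have no neighbor in $S$.
Discounting $w$ and the buyers in $S$, we get
\[
  \varphi_w(S)\ge(\alpha-1)|S|+rq(q+1-j)-1-(|S|-j)\ge(\alpha-1)(q+1)
  =\varphi_w(S_w)\,.
\]
Strategies with more than $q$ hubs are clearly no better.

Now let $w$ be a hub. For each $u\in S_w$, choose $q-1$ types in
$u^\perp\setminus(w^\perp\cup\{w\})$, and choose $r$ buyers of each of these
types. The lines $u^\perp$ with $u\in w^\perp$ meet only at $w$, so the
chosen buyers are distinct and lie in $U_w$. Give each of them weight
$(\alpha-1)/(r(q-1))$. A hub in $S_w$ is adjacent to buyers of exactly $q-1$
chosen types, and any other hub to buyers of at most $|S_w|\le q-1$ of them.
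The closed neighborhood of a buyer has weight at most $1$. So Lemma
\ref{lem:dual} applies.
\end{proof}

We now combine the constructions using \eqref{eq:ratio}. Lemma \ref{lem:log}
gives $\PoA(n,\alpha)-1=\Omega((\alpha-2)\sqrt{\log n/n})$ for
$2<\alpha\le\log n$, which includes the lower bound in Theorem
\ref{thm:main}(b). For $3\le\alpha\le n/20$ we have $\alpha-2\ge\alpha/3$,
and Lemmas \ref{lem:eps} and \ref{lem:large} together give
\[
  \PoA(n,\alpha)-1=\Omega\bigl(\min\{1,\sqrt{\alpha^3/(\eps n)}\}\bigr)\,.
\]
When $\alpha>\log n$, the second term of $\Delta$ is the larger one. This
proves the lower bound in Theorem \ref{thm:main}(a).

\section{Integral $\boldsymbol{\alpha}$}

Let $\alpha=k\ge2$, and let $n\ge Ck^3$ for a large constant $C$. The
optimal social cost is $2n^2+O(kn)$. So Theorem \ref{thm:main}(c) follows
once we show that the largest value of $E$ over all equilibria is
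$(1-\frac3{2k})n^2+O(k^2n)$. For the lower bound we use the example of
\cite{AEEMR,GHLL}, padded so that $k$ need not divide $n$.

\begin{lemma}
Some equilibrium has $E\ge(1-\frac3{2k})n^2-O(kn)$.
\end{lemma}

\begin{proof}
Take an arbitrarily oriented clique on $m=\lfloor n/k\rfloor$ vertices, each
of which buys edges to $k-1$ leaves of its own. Each of the $n-km$ remaining
vertices buys the whole clique. The diameter is $3$.

Given $w$, put weight $1$ on every leaf in $U_w$ that is not attached to
$w$. Every closed neighborhood has weight at most $k-1$. If $w$ is outside
the clique, the total weight equals $\varphi_w(S_w)$. If $w$ is in the
clique, the total is $\varphi_w(S_w)-(k-1)^2$. But in that case every
strategy of finite cost contains the $k-1$ leaves of $w$, whose closed
neighborhoods have weight zero. In both cases, Lemma \ref{lem:dual} shows
that $w$ is in equilibrium. Finally,
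\[
  E\ge(k-2)\binom m2+(k-1)^2m(m-1)=\Bigl(1-\frac3{2k}\Bigr)n^2-O(kn)\,.
  \qedhere
\]
\end{proof}

\begin{lemma}
Every equilibrium has $E\le(1-\frac3{2k})n^2+O(k^2n)$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:upper}. If $\delta\ge n/(100k)$,
then Lemma \ref{lem:dev}(c) gives $E\le100k^2n(1+\log n)<n^2/4$. If
$10k\le\delta<n/(100k)$, then Lemmas \ref{lem:dev}(b) and \ref{lem:far}(a)
give $E\le n^2/50+n^2/10<n^2/4$. Since $1-\frac3{2k}\ge\frac14$, we may
assume that $\delta<10k$.

By parts (b) and (c) of Lemma \ref{lem:far}, every vertex $y$ is within
distance $2$ of all but $10k^2\le|R|/2$ vertices of $R$. Each $u\in R$
within distance $2$ of $y$ satisfies $h_v(u,y)\ge(\dist(v,y)-3)^+$. Summing
Lemma \ref{lem:add}(a) over $u\in R$ therefore gives
$\sum_y(\dist(v,y)-3)^+\le2(k-1)$. Hence
\[
  X(v)\le|F|+2k\,.
\]

Write $|R|=\rho n$, so that $\rho\ge1/k$. Lemma \ref{lem:dev}(b) gives
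$E\le(1-\rho)n^2+O(k^2n)$, which is enough if $\rho\ge3/k$.

Suppose instead that $1/k\le\rho\le3/k$. Lemma \ref{lem:far}(c) gives
$\sum_{w\in R}X(w)=O(k^2n)$. For each $w\in F$, Lemma \ref{lem:add}(c) gives
$X(w)\le X(v)+(k-1)\delta\le|F|+O(k^2)$. Also $e\le|R|^2/2+(k-1)n$ by Lemma
\ref{lem:far}(a). Altogether,
\[
  E\le\frac{k-2}{2}|R|^2+|F|^2+O(k^2n)
  =\Bigl(1-2\rho+\frac{k\rho^2}{2}\Bigr)n^2+O(k^2n)\,.
\]
The quadratic in $\rho$ is convex, and it equals $1-\frac3{2k}$ at both
$\rho=1/k$ and $\rho=3/k$. This proves the lemma, and completes the proof of
Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks}

To the right of an integer $k\ge3$, the inefficiency at $\alpha=k$ persists
on a window of width of order $1/n$. It then decays like $(\eps n)^{-1/2}$
until it meets the floor $\sqrt{\log n/n}$. There is no such window at
$k=2$. Our construction reflects this difference, since it needs each buyer
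to be allowed some remote neighbors, but fewer than $k-1$.

Several finer questions remain. The bounds in Theorem \ref{thm:main}(b)
differ by a factor of order $\alpha-2$, so they do not give the exact order
when $\alpha$ tends to $2$ as $n$ grows. It would be interesting to find the
limit of $\PoA(n,k+\tau/n)$ for fixed $k\ge3$ and $\tau>0$, if it exists.
Finally, our upper bounds are informative only for $\alpha=O(n^{1/3})$, and
they leave open the conjecture that the price of anarchy is bounded for all
$\alpha$.

\end{document}
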